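\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cont}{\mathcal{C}}
\newcommand{\Dy}{\mathcal{D}}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Ave}{Ave}

\begin{document}

\title[Milutin's theorem in quasi-Banach spaces]{Atomless means and Milutin's theorem for functions with values in quasi-Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1983, N.~J. Kalton showed that Milutin's theorem fails for functions with values in $\ell_p$, $0<p<1$. He left open whether $\Cont([0,1],\ell_p)$ is isomorphic to $\Cont([0,1]^2,\ell_p)$, and whether $\Cont([0,1],L_p)$ is isomorphic to $\Cont(\Delta,L_p)$, where $\Delta$ is the Cantor set. We answer both questions in the negative. The answers come from a dichotomy valid for every quasi-Banach space $X$ without copies of $c_0$: either the spaces $\Cont(K,X)$ over uncountable compact metric spaces $K$ are all isomorphic, or the isomorphic type of $\Cont(K,X)$ determines the topological dimension of $K$. The first case occurs exactly when continuous $X$-valued functions admit a substitute for the Riemann average, which we call an atomless mean. We prove that $\ell_p$ and $L_p$ have no such mean, and we construct a non-locally convex space without copies of $c_0$ that has one.
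\end{abstract}

\maketitle

\section{Introduction and background}\label{intro}

Let $K$ be a compact metric space and $X$ a real quasi-Banach space. We write $\Cont(K,X)$ for the space of continuous functions from $K$ to $X$ with the supremum quasi-norm. We denote $[0,1]$ by $I$, the Cantor set by $\Delta$, and linear isomorphism by $\simeq$. By Milutin's theorem \cite{Milutin}, $\Cont(K,\R)\simeq\Cont(\Delta,\R)$ whenever $K$ is uncountable. If $X$ is a Banach space, taking injective tensor products gives
\begin{equation}\label{Mil}
\Cont(K,X)\simeq \Cont(\Delta,X)\quad\text{for every uncountable compact metric } K.
\end{equation}
Thus the linear structure of $\Cont(K,X)$ retains nothing of the topology of such a $K$.

Milutin's proof averages continuous functions against probability measures, and without local convexity even the Riemann integral of a continuous function may fail to exist \cite{MO}. Kalton showed that the theorem itself can then fail.

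\begin{thm}[{\cite[Theorem 6.4]{K83}}]\label{KaltonThm}
Suppose that $X$ contains no copy of $c_0$ and is isomorphic to a subspace of a quasi-Banach space with a basis. If $\Cont(I,X)\simeq\Cont(\Delta,X)$, then $X$ is locally convex.
\end{thm}

Cabello S\'anchez \cite{CS} proved that the hypothesis on $c_0$ cannot be dropped. Theorem~\ref{KaltonThm} does not compare connected spaces with each other, and it does not apply to $L_p$ for $0<p<1$, whose dual is trivial. This left the following two questions (see the end of \cite{K83} and, for a recent account, \cite{CS}).
\begin{itemize}
\item Is $\Cont(I,\ell_p)$ isomorphic to $\Cont(I^2,\ell_p)$ for $0<p<1$?
\item Is $\Cont(I,L_p)$ isomorphic to $\Cont(\Delta,L_p)$ for $0<p<1$?
\end{itemize}
Both have a negative answer.

\begin{thm}\label{answers}
Let $0<p<1$ and let $X$ be $\ell_p$ or $L_p$. Then the spaces $\Cont(\Delta,X)$, $\Cont(I^{\N},X)$, and $\Cont(I^n,X)$ for $n=1,2,\dots$ are pairwise non-isomorphic.
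\end{thm}

We derive this from a characterization of \eqref{Mil} among all spaces without copies of $c_0$. A \emph{mean} on $\Cont(K,X)$ is a bounded linear operator $R\colon\Cont(K,X)\to X$ that sends each constant function to its value. It is \emph{atomless} if, for each $\varepsilon>0$, every point of $K$ has a neighborhood $G$ such that $\Vert Rf\Vert\le\varepsilon\Vert f\Vert$ whenever $f$ vanishes off $G$. We say that $X$ \emph{admits an atomless mean} if there is one on $\Cont(I,X)$. Every Banach space does, by means of the Riemann integral.

\begin{thm}\label{dichotomy}
Let $X$ be a quasi-Banach space containing no copy of $c_0$.
\begin{enumerate}
\item[(i)] If $X$ admits an atomless mean, then \eqref{Mil} holds.
\item[(ii)] Suppose that $X$ admits no atomless mean. Let $K$ and $L$ be compact metric spaces and $Y$ a quasi-Banach space containing no copy of $c_0$. If $\Cont(K,X)$ is isomorphic to a complemented subspace of $\Cont(L,Y)$, then $K$ is a countable union of closed sets, each homeomorphic to a subset of $L$. In particular, $\dim K\le\dim L$.
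\end{enumerate}
\end{thm}

To decide which case occurs we use the device with which Albiac and Ansorena \cite{AA} disproved the fundamental theorem of calculus in every non-locally convex quasi-Banach space. Such a space is one for which the constants
\[
C_q=\sup\Big\{\Big\Vert\sum_{j=1}^q\mu_jy_j\Big\Vert:\ \mu_j>0,\ \sum_{j=1}^q\mu_j=1,\ \Vert y_j\Vert\le1\Big\}
\]
are unbounded. In \cite{AA} the vectors $y_j$ are placed on piecewise linear bumps which occupy the proportions $\mu_j$ of an interval. The result is a bounded continuous function whose Riemann average is the large vector $\sum_j\mu_jy_j$. An arbitrary atomless mean need not be related to length, so we use many narrow bumps and put $y_j$ on each of them with probability $\mu_j$. This gives the next theorem.

\begin{thm}\label{nomean}
A quasi-Banach space $X$ admits no atomless mean in either of the following cases.
\begin{enumerate}
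\item[(i)] $X$ is not locally convex and the weak closure of its unit ball is bounded. The latter holds if $X$ embeds in a space with a basis.
\item[(ii)] $X$ is a quasi-Banach lattice which is an order ideal of $L_0=L_0(I)$, its unit ball is closed in $L_0$, it is lattice $\gamma$-convex for some $\gamma>0$, and there are continuous inclusions $L_r\subset X\subset L_0$ for some $0<r<1$.
\end{enumerate}
\end{thm}

Case (i) includes all the non-locally convex spaces covered by Theorem~\ref{KaltonThm}. Case (ii) includes $L_p$ and the Lorentz spaces $L_{p,q}$ for $0<p<1$ and $0<q<\infty$.

By analogy with \cite{AA}, one might expect that no non-locally convex space admits an atomless mean. This is false, as we show using blocks whose constants $C_q$ grow very slowly. In particular, the hypothesis about a basis cannot be dropped from Theorem~\ref{KaltonThm} either.

\begin{thm}\label{example}
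There is a separable non-locally convex quasi-Banach space $X$, with separating dual and without copies of $c_0$, which admits an atomless mean and hence satisfies \eqref{Mil}.
\end{thm}

In the absence of an atomless mean, dimension is a complete invariant for polyhedra and manifolds.

\begin{thm}\label{classification}
Suppose that $X$ contains no copy of $c_0$ and admits no atomless mean. Let $K$ be a compact metric space and $n\ge1$.
\begin{enumerate}
\item[(i)] If $K$ is a finite union of closed sets that embed in $I^n$, then $\Cont(K,X)\simeq\Cont(I^n,X)$ if and only if $\dim K=n$. For compact polyhedra or manifolds $K$, $L$ of positive dimension, $\Cont(K,X)\simeq\Cont(L,X)$ if and only if $\dim K=\dim L$.
\item[(ii)] If $K$ is topologically homogeneous, then $\Cont(K,X)\simeq\Cont(I^n,X)$ if and only if $K$ is an $n$-manifold.
\end{enumerate}
\end{thm}

Several ingredients have predecessors. The separation of atomic and diffuse behavior for operators in this setting is due to Kalton \cite{K78,K83}, and the diagonal in Lemma~\ref{diagonal} is modelled on his analysis of operators on $L_p$ in \cite{K78}. Recovering dimension from the supports of point evaluations has a parallel in the theory of function spaces with the pointwise topology \cite{Pestov}. Part (i) of Theorem~\ref{dichotomy} follows the classical scheme of Milutin and Pe\l czy\'nski \cite{Pel}.

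Section~\ref{technique} contains the tools, and Section~\ref{proofs} the proofs of the theorems. Our references for quasi-Banach spaces and for dimension theory are \cite{KPR} and \cite{HW}.

\section{A technique for locating atoms and spreading averages}\label{technique}

All compact spaces are metric, with distance $d$ and open balls $B(t,\delta)$. Operators are linear and bounded. Unless we say otherwise, the Aoki--Rolewicz theorem is used to equip $X$ and $Y$ with $p$-norms for a common $0<p\le1$. In particular the quasi-norms are continuous. The hypothesis on $c_0$ enters through the following theorem of Kalton \cite{K75}: \emph{if the quasi-Banach space $Y$ contains no copy of $c_0$, then $Ve_n\to0$ for every operator $V\colon c_0\to Y$.}

For an operator $U\colon\Cont(K,X)\to Y$ and an open set $G\subset K$, put
\[
\Vert U\Vert_G=\sup\{\Vert Uf\Vert:\ \Vert f\Vert\le1,\ f=0\text{ off }G\}.
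\]
Multiplying by cut-off functions shows that the supremum is unchanged if we require $f$ to have compact support in $G$. We set
\[
a_U(t)=\inf_{\delta>0}\Vert U\Vert_{B(t,\delta)},\qquad b_U(t,\delta)=\Vert U\Vert_{B(t,\delta)\setminus\{t\}},
\]
and call $t$ an \emph{atom} of $U$ if $a_U(t)>0$. We also write
\[
h_{t,\delta}=\max\{0,1-d(t,\cdot)/\delta\}.
\]

\begin{lem}\label{local}
Suppose that $Y$ contains no copy of $c_0$. Every operator $U\colon\Cont(K,X)\to Y$ has the following properties.
\begin{enumerate}
\item[(i)] $\Vert U\Vert_{\bigcup_n G_n}^p\le\sum_n\Vert U\Vert_{G_n}^p$ for every sequence of open sets $(G_n)$.
\item[(ii)] If the open sets $G_n$ are pairwise disjoint, then $\Vert U\Vert_{G_n}\to0$.
\item[(iii)] For every open $G$ and $\eta>0$ there is a compact $F\subset G$ with $\Vert U\Vert_{G\setminus F}\le\eta$. In particular, $b_U(t,\delta)\to0$ as $\delta\to0$.
\item[(iv)] If $f$ vanishes off $B(t,\delta)$, then
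\[
\Vert Uf\Vert^p\le a_U(t)^p\Vert f(t)\Vert^p+b_U(t,\delta)^p\Vert f\Vert^p.
\]
\item[(v)] Let $D\subset K$ be a countable set containing no atom of $U$. If $(f_n)$ is bounded and tends to $0$ pointwise off $D$, then $Uf_n\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A compact subset of $\bigcup_nG_n$ is covered by finitely many $G_n$. Split a function supported on it by a subordinate partition of unity.

(ii) If $\Vert f_n\Vert\le1$ and $f_n$ vanishes off $G_n$, then $(\alpha_n)\mapsto U(\sum_n\alpha_nf_n)$ is an operator on $c_0$. Hence $Uf_n\to0$.

(iii) If there were no such $F$, we could choose inductively functions $f_n$ with pairwise disjoint compact supports in $G$, with $\Vert f_n\Vert\le1$ and $\Vert Uf_n\Vert>\eta$. This contradicts (ii). For the second assertion take $G=K\setminus\{t\}$.

(iv) Write $f=h_{t,\eta}f+(1-h_{t,\eta})f$. The second summand vanishes off $B(t,\delta)\setminus\{t\}$, while
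\[
\Vert U(h_{t,\eta}f)\Vert\le\Vert U\Vert_{B(t,\eta)}\sup_{u\in B(t,\eta)}\Vert f(u)\Vert.
\]
Let $\eta\to0$.

(v) Assume $\Vert f_n\Vert\le1$ and fix $\eta>0$. By (i) there is an open set $H\supset D$ with $\Vert U\Vert_H^p\le\eta$. The open sets
\[
G_n=\bigcup_{m\ge n}\{t:\Vert f_m(t)\Vert>\eta\}
\]
decrease, and their intersection lies in $D$. By (iii) there are compact sets $F_n\subset G_n$ with $\Vert U\Vert^p_{G_n\setminus F_n}\le2^{-n}\eta$. By compactness, $F_1\cap\dots\cap F_N\subset H$ for some $N$. Then
\[
G_N\subset H\cup\bigcup_{n\le N}(G_n\setminus F_n),
\]
so $\Vert U\Vert^p_{G_N}\le2\eta$. For $m\ge N$ let $\theta=\eta/\max\{\eta,\Vert f_m(\cdot)\Vert\}$. We have $\Vert\theta f_m\Vert\le\eta$, and $(1-\theta)f_m$ vanishes off $G_N$. Therefore $\Vert Uf_m\Vert^p\le\Vert U\Vert^p\eta^p+2\eta$.
\end{proof}

Given an operator $T\colon\Cont(K,X)\to\Cont(L,Y)$ and $s\in L$, we write $T_sf=(Tf)(s)$. The next lemma shows that the atoms of $T_s$ move along countably many continuous branches.

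\begin{lem}\label{branches}
If $Y$ contains no copy of $c_0$, then
\[
\Gamma(T)=\{(s,t)\in L\times K:\ a_{T_s}(t)>0\}
\]
is a countable union of compact sets on each of which the projection to $L$ is one-to-one.
\end{lem}

\begin{proof}
Fix $\delta>0$. A compact subset of $B(t,\delta)$ lies in $B(t',\delta)$ for all $t'$ near $t$, and the same is true for punctured balls. Since each $Tf$ is continuous, the functions
\[
(s,t)\mapsto\Vert T_s\Vert_{B(t,\delta)}\quad\text{and}\quad(s,t)\mapsto b_{T_s}(t,\delta)
\]
are lower semicontinuous. Hence, for $\varepsilon>0$,
\[
E_{\delta,\varepsilon}=\{(s,t):\ b_{T_s}(t,\delta)\le\varepsilon,\ \Vert T_s\Vert^p_{B(t,\delta)}>2\varepsilon^p\}
\]
is the intersection of a closed set and an open set, and so it is $\sigma$-compact. By Lemma~\ref{local}(iv), $a_{T_s}(t)>\varepsilon$ on $E_{\delta,\varepsilon}$. Together with Lemma~\ref{local}(iii), this shows that $\Gamma(T)$ is the union of the sets $E_{\delta,\varepsilon}$ with $\delta$ and $\varepsilon$ rational.

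Suppose that $(s,t)$ and $(s,t')$ belong to $E_{\delta,\varepsilon}$ and $0<d(t,t')<\delta$. Then
\[
\varepsilon<a_{T_s}(t')\le b_{T_s}(t,\delta)\le\varepsilon,
\]
which is absurd. So the projection to $L$ is one-to-one on $E_{\delta,\varepsilon}\cap(L\times F)$ whenever $F$ is a closed set of diameter less than $\delta$. Finitely many such sets $F$ cover $K$.
\end{proof}

If the identity factors through $\Cont(L,Y)$ and the atoms of the two factors fail to match, we obtain an atomless mean.

\begin{lem}\label{unmatched}
Suppose that $X$ and $Y$ contain no copy of $c_0$. Let
\[
T\colon\Cont(K,X)\to\Cont(L,Y),\qquad S\colon\Cont(L,Y)\to\Cont(K,X)
\]
be operators such that $ST$ is the identity. If there is $t\in K$ with
\begin{equation}\label{nomatch}
a_{S_t}(s)\,a_{T_s}(t)=0\qquad\text{for all }s\in L,
\end{equation}
then $X$ admits an atomless mean.
\end{lem}

\begin{proof}
We first construct an atomless mean on $\Cont(L,X)$. Let $h_n=h_{t,1/n}$. For $f\in\Cont(L,X)$ and $s\in L$, the product $h_nf(s)$ of a scalar function and a vector belongs to $\Cont(K,X)$. Put
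\[
(A_nf)(s)=T_s\big(h_nf(s)\big).
\]
Then $A_n$ is an operator from $\Cont(L,X)$ to $\Cont(L,Y)$, and $\Vert A_n\Vert\le\Vert T\Vert$. For $m\ge n$ the function $h_n-h_m$ takes values in $I$ and vanishes off $B(t,1/n)\setminus\{t\}$. Hence
\[
\Vert (A_nf-A_mf)(s)\Vert\le b_{T_s}(t,1/n)\Vert f\Vert.
\]
By Lemma~\ref{local}(iii) and (v), $S_t(A_nf-A_{m_n}f)\to0$ for any choice of $m_n\ge n$. So
\[
Rf=\lim_nS_tA_nf
\]
defines an operator from $\Cont(L,X)$ to $X$. If $f$ is constantly $x$, then $S_tA_nf=(ST(h_nx))(t)=x$. Thus $R$ is a mean.

If $\Vert f\Vert\le1$ and $f$ vanishes off $B(s,\delta)$, then $A_nf$ also vanishes off $B(s,\delta)$. Lemma~\ref{local}(iv) gives
\[
\Vert S_tA_nf\Vert^p\le a_{S_t}(s)^p\Vert T_s\Vert^p_{B(t,1/n)}+b_{S_t}(s,\delta)^p\Vert T\Vert^p.
\]
Let $n\to\infty$, take the supremum over $f$, and let $\delta\to0$. We obtain $a_R(s)\le a_{S_t}(s)a_{T_s}(t)=0$.

It remains to transfer $R$ to the interval. For $\eta>0$ let $\mathcal O_\eta$ be the set of those $\pi\in\Cont(L,\R)$ for which there is $\delta>0$ such that $\Vert R\Vert^p_{\pi^{-1}(J)}\le2\eta$ for every open interval $J$ of length at most $\delta$. This set is open, since $\delta/2$ works for every function within $\delta/4$ of $\pi$.

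To see that $\mathcal O_\eta$ is dense, fix $\pi\in\Cont(L,\R)$ and $\varepsilon>0$. Cover $L$ by balls $B(s_i,\delta_i)$, $1\le i\le n$, such that $B_i=B(s_i,2\delta_i)$ satisfies $\Vert R\Vert_{B_i}^p\le\eta$ and $\pi$ oscillates by less than $\varepsilon$ on $B_i$. By Lemma~\ref{local}(ii) there are numbers $\delta_i<\alpha_i<\beta_i<2\delta_i$ such that
\[
G_i=\{s:\alpha_i<d(s,s_i)<\beta_i\}
\]
satisfies $\Vert R\Vert^p_{G_i}\le\eta/n$. Then $\Vert R\Vert_G^p\le\eta$ for $G=\bigcup_iG_i$.

Choose a continuous $\psi_i\colon L\to I$ equal to $1$ where $d(\cdot,s_i)\le\alpha_i$ and to $0$ where $d(\cdot,s_i)\ge\beta_i$. The functions $\phi_i=\psi_i\prod_{j<i}(1-\psi_j)$ form a partition of unity. Each $\phi_i$ vanishes off $B_i$ and takes only the values $0$ and $1$ off $G$. Pick distinct numbers $c_i$ with $|c_i-\pi(s_i)|<\varepsilon$, and let $\pi'=\sum_ic_i\phi_i$. Then $\Vert\pi'-\pi\Vert\le2\varepsilon$. The preimage under $\pi'$ of any sufficiently short interval lies in $G\cup B_i$ for a single $i$, so $\pi'\in\mathcal O_\eta$.

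By Baire's theorem there is $\pi\in\bigcap_k\mathcal O_{1/k}$. After an affine change of variable, $\pi$ maps into $I$. Then $f\mapsto R(f\circ\pi)$ is an atomless mean on $\Cont(I,X)$.
\end{proof}

We now adapt the bump construction of \cite{AA}. For $0\le i\le n$ let
\[
\varphi_{n,i}(u)=\max\{0,1-|nu-i|\},\qquad u\in I.
\]
For each $n$ these functions add up to $1$, and at most two of them are non-zero at any point.

\begin{lem}\label{bumps}
\leavevmode
\begin{enumerate}
\item[(i)] Let $R$ be an atomless mean on $\Cont(I,X)$, and put $P_{n,i}x=R(\varphi_{n,i}x)$. Then $\sum_iP_{n,i}$ is the identity, $\varepsilon_n:=\max_i\Vert P_{n,i}\Vert\to0$, and there is a constant $C$ such that
\begin{equation}\label{semivariation}
\Big\Vert\sum_{i=0}^nP_{n,i}x_i\Big\Vert\le C\max_i\Vert x_i\Vert,\qquad n\in\N,\ x_i\in X.
\end{equation}
\item[(ii)] Let $j(0),\dots,j(n)$ be independent random indices, each equal to $j$ with probability $\mu_j$, $1\le j\le q$. For all real numbers $c_{i,j}$,
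\[
\mathbb E\Big|\sum_ic_{i,j(i)}-\sum_j\mu_j\sum_ic_{i,j}\Big|^2\le\Big(\max_{i,j}|c_{i,j}|\Big)\max_j\sum_i|c_{i,j}|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first assertion holds because $R$ is a mean, and \eqref{semivariation} holds with $C=2^{1/p}\Vert R\Vert$. Given $\varepsilon>0$, the open sets $G$ with $\Vert R\Vert_G\le\varepsilon$ cover $I$. For large $n$, the support of each $\varphi_{n,i}$ lies in one of them. Thus $\varepsilon_n\to0$.

(ii) The left-hand side is the sum of the variances of the $c_{i,j(i)}$. So it is at most $\sum_j\mu_j\sum_ic_{i,j}^2$.
\end{proof}

Part (i) persists, with other constants, under any equivalent quasi-norm. To combine it with (ii) we must attach scalars to the operators $P_{n,i}$. In $L_p$ there are no functionals to do this, and we use diagonals instead.

Let $X$ be as in Theorem~\ref{nomean}(ii), with its lattice quasi-norm. Let $\kappa$ be the constant in its quasi-triangle inequality, and let $M$ be such that
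\[
\Big\Vert\Big(\sum_k|x_k|^\gamma\Big)^{1/\gamma}\Big\Vert\le M\Big(\sum_k\Vert x_k\Vert^\gamma\Big)^{1/\gamma}
\]
for all finite families in $X$. Denote by $\Dy_k$ the partition of $I$ into dyadic intervals of length $2^{-k}$. For an operator $P$ on $X$ we define the function
\[
\dg_k(P)=\sum_{A\in\Dy_k}\chi_A\,P(\chi_A).
\]
We will use Nikishin's theorem (see \cite[Chapter VI]{GR}): \emph{if $0<r<1$, $P\colon L_r\to L_0$ is linear and continuous, and $\eta>0$, then there are a set $G\subset I$ with $|G|>1-\eta$ and a constant $N$ such that}
\begin{equation}\label{Nikishin}
|\{\omega\in G:|Px(\omega)|>\lambda\}|\le N\lambda^{-r}\Vert x\Vert_r^r,\qquad x\in L_r,\ \lambda>0.
\end{equation}

\begin{lem}\label{diagonal}
Let $X$ be as in Theorem~\ref{nomean}(ii), and put $M_1=2^{1/\gamma}M$.
\begin{enumerate}
\item[(i)] For every operator $P$ on $X$, the functions $\dg_k(P)$ converge in measure to a function $\dg(P)$. The map $\dg$ is linear and sends the identity to $1$.
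\item[(ii)] Suppose that $\Vert\sum_{i=0}^nP_ix_i\Vert\le C$ for all $x_i$ in the unit ball of $X$. Then $\Vert\sum_i\dg(P_i)x_i\Vert\le M_1C$ for all dyadic step functions $x_i$ in that ball.
\item[(iii)] $|\dg(P)|\le\kappa M_1\Vert P\Vert$ almost everywhere.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Only the convergence needs a proof. Take $G$ and $N$ as in \eqref{Nikishin}, and put $\Phi(x)=\chi_G\min\{1,|x|\}$. Then $\Phi$ is subadditive. Integrating \eqref{Nikishin} over $0<\lambda<1$ gives $\int\Phi(P\chi_A)\le N|A|/(1-r)$.

For $k\le l$ and $A\in\Dy_l$, let $A^{(k)}$ be the member of $\Dy_k$ that contains $A$. Set
\[
\alpha_{k,l}=\sum_{A\in\Dy_l}\int_{A^{(k)}}\Phi(P\chi_A)\le\frac N{1-r}.
\]
These numbers are non-decreasing in $l$ and non-increasing in $k$. So $\alpha_k=\lim_l\alpha_{k,l}$ exists, and $(\alpha_k)$ converges. For $k\le k'\le l$ we have
\[
\dg_k(P)-\dg_{k'}(P)=\sum_{A\in\Dy_l}\chi_{A^{(k)}\setminus A^{(k')}}P(\chi_A).
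\]
Consequently
\[
\int\Phi\big(\dg_k(P)-\dg_{k'}(P)\big)\le\lim_l(\alpha_{k,l}-\alpha_{k',l})=\alpha_k-\alpha_{k'}.
\]
Thus $(\dg_k(P))$ is Cauchy in measure on $G$, and $|G|$ can be taken arbitrarily close to $1$.

(ii) Let $k$ be so large that all the $x_i$ are constant on the members of $\Dy_k$, and put $w=\sum_i\dg_k(P_i)x_i$. For each choice of signs $\theta=(\theta_A)_{A\in\Dy_k}$, the function
\[
w_\theta=\sum_iP_i\Big(\sum_{A\in\Dy_k}\theta_A\chi_Ax_i\Big)
\]
has quasi-norm at most $C$. On $A$ it equals $\theta_Aw$ plus a function independent of $\theta_A$. So at almost every point $|w_\theta|\ge|w|$ for at least half of the choices of signs. Hence $|w|^\gamma\le2\Ave_\theta|w_\theta|^\gamma$, and $\gamma$-convexity gives $\Vert w\Vert\le M_1C$. Let $k\to\infty$ and use that the unit ball is closed in $L_0$.

(iii) Suppose that $|\dg(P)|\ge\lambda$ on a set $B$ of positive measure. Choose finite unions $B_k$ of dyadic intervals with $\chi_{B_k}\to\chi_B$ in $L_r$, and hence in $X$. By (ii) applied to one operator, $\Vert\dg(P)\chi_{B_k}\Vert\le M_1\Vert P\Vert\Vert\chi_{B_k}\Vert$. In the limit,
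\[
\lambda\Vert\chi_B\Vert\le\Vert\dg(P)\chi_B\Vert\le\kappa M_1\Vert P\Vert\Vert\chi_B\Vert.\qedhere
\]
\end{proof}

The last lemma collects two classical tools, in a form that needs no local convexity.

\begin{lem}\label{classical}
Let $X$ be any quasi-Banach space.
\begin{enumerate}
\item[(i)] If a closed set $F\subset K$ embeds in some $\R^N$, then the restriction map $\Cont(K,X)\to\Cont(F,X)$ has a bounded linear right inverse.
\item[(ii)] Let $Q$ be $\Delta$ or $I^n$ with $n\ge1$, and let $Z=\Cont(Q,X)$. If $K$ contains a copy of $Q$ and $\Cont(K,X)$ is isomorphic to a complemented subspace of a finite power of $Z$, then $\Cont(K,X)\simeq Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume that $F\ne\emptyset$. By Tietze's theorem the embedding extends to a continuous map $e\colon K\to\R^N$. Whitney's construction \cite[Chapter VI]{Stein} gives a constant $c$, a locally finite partition of unity $(\psi_j)$ on $\R^N\setminus e(F)$, and points $t_j\in F$ with the following properties. At most $c$ of the $\psi_j$ are non-zero at any point, and $|v-e(t_j)|\le c\dist(v,e(F))$ whenever $\psi_j(v)\ne0$.

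For $f\in\Cont(F,X)$, define $\tilde f(e(t))=f(t)$ if $t\in F$, and $\tilde f(v)=\sum_j\psi_j(v)f(t_j)$ if $v\notin e(F)$. In the second case,
\[
\Vert\tilde f(v)-x\Vert^p\le c\max\{\Vert f(t_j)-x\Vert^p:\psi_j(v)\ne0\},\qquad x\in X.
\]
Taking $x=0$ gives $\Vert\tilde f\Vert\le c^{1/p}\Vert f\Vert$, and taking $x=f(t)$ gives continuity at $e(t)$. So $f\mapsto\tilde f\circ e$ is the required operator.

(ii) The space $Q$ contains a closed set made up of a sequence of disjoint copies of $Q$ and a further point to which they converge. By (i), $Z\simeq c_0(Z)\oplus Z_0$ for some $Z_0$. Hence
\[
Z\simeq c_0(Z)\oplus c_0(Z)\oplus Z_0\simeq c_0(Z)\oplus Z\simeq c_0(Z).
\]
Put $W=\Cont(K,X)$. By (i) and the hypotheses, $W\simeq Z\oplus Z_1$ and $Z\simeq W\oplus Z_2$ for some $Z_1$ and $Z_2$. The first relation gives $W\simeq W\oplus Z$. The second gives $Z\simeq c_0(W)\oplus c_0(Z_2)\simeq W\oplus Z$.
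\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
(i) Let $R$ be an atomless mean on $\Cont(I,X)$ and let $K$ be uncountable. Since $K$ contains a copy of $\Delta$, by Lemma~\ref{classical}(ii) it suffices to embed $\Cont(K,X)$ complementably in $\Cont(\Delta,X)$.

Milutin's lemma \cite[\S5]{Pel} provides a continuous surjection $\tau\colon\Delta\to K$ and a weak$^*$ continuous family $(\nu_t)_{t\in K}$ of probability measures on $\Delta$ with $\nu_t(\tau^{-1}(t))=1$. Regard $\Delta$ as a subset of $I$ and consider the quantile functions
\[
\sigma_t(u)=\min\{s\in I:\nu_t([0,s])\ge u\},\qquad0<u<1.
\]
Each $\sigma_t$ is non-decreasing and takes values in $\tau^{-1}(t)$. If $t_k\to t$, weak$^*$ convergence implies that $\sigma_{t_k}\to\sigma_t$ at the continuity points of $\sigma_t$. By monotonicity, $\sigma_{t_k}(u_k)\to\sigma_t(u)$ whenever $u$ is such a point and $u_k\to u$.

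For $g\in\Cont(\Delta,X)$, $t\in K$ and $n\in\N$, define
\[
g_{n,t}=\sum_{i=0}^n\varphi_{n,i}\;g\Big(\sigma_t\Big(\frac{i+1}{n+2}\Big)\Big)\in\Cont(I,X).
\]
Then $\Vert g_{n,t}\Vert\le2^{1/p}\Vert g\Vert$. If $t_k\to t$ and $n_k\to\infty$, then $g_{n_k,t_k}(u)\to g(\sigma_t(u))$ for all but countably many $u$. By Lemma~\ref{local}(v),
\begin{equation}\label{joint}
R(g_{n_k,t_k})-R(g_{m_k,t})\to0\qquad\text{if }t_k\to t\text{ and }n_k,m_k\to\infty.
\end{equation}
Taking $t_k=t$, we see that $(Sg)(t)=\lim_nR(g_{n,t})$ exists. Given $t_k\to t$, choose $n_k\to\infty$ so that $(Sg)(t_k)-R(g_{n_k,t_k})\to0$. Then \eqref{joint} yields $(Sg)(t_k)\to(Sg)(t)$.

Thus $S$ is an operator from $\Cont(\Delta,X)$ to $\Cont(K,X)$. If $g=f\circ\tau$, then $g_{n,t}$ is constantly $f(t)$, so $Sg=f$. Hence $S$ is a left inverse of $f\mapsto f\circ\tau$.

(ii) Take operators $T\colon\Cont(K,X)\to\Cont(L,Y)$ and $S\colon\Cont(L,Y)\to\Cont(K,X)$ such that $ST$ is the identity, and put
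\[
\Gamma=\{(s,t)\in L\times K:\ (s,t)\in\Gamma(T),\ (t,s)\in\Gamma(S)\}.
\]
Since $X$ admits no atomless mean, Lemma~\ref{unmatched} shows that $\Gamma$ projects onto $K$. Apply Lemma~\ref{branches} to $T$ and to $S$, and intersect the resulting pieces. This writes $\Gamma$ as a countable union of compact sets on each of which both projections are one-to-one. The two projections of each such set are homeomorphic compact subsets of $K$ and $L$, and the former cover $K$. The countable sum theorem for closed sets now gives $\dim K\le\dim L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nomean}]
Suppose that $X$ admits an atomless mean, and let $P_{n,i}$, $\varepsilon_n$ and $C$ be as in Lemma~\ref{bumps}(i).

(i) Let $y=\sum_{j=1}^q\mu_jy_j$ be a convex combination of vectors in the unit ball, and let the random indices $j(i)$ be as in Lemma~\ref{bumps}(ii). By \eqref{semivariation}, the random vector
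\[
z_n=\sum_{i=0}^nP_{n,i}y_{j(i)}
\]
always satisfies $\Vert z_n\Vert\le C$. For $x^*\in X^*$ put $c_{i,j}=x^*(P_{n,i}y_j)$. We have $\sum_ic_{i,j}=x^*(y_j)$ and $|c_{i,j}|\le\varepsilon_n\Vert x^*\Vert$. Applying \eqref{semivariation} with $x_i=\pm y_j$ gives $\sum_i|c_{i,j}|\le C\Vert x^*\Vert$. Therefore
\[
\mathbb E|x^*(z_n-y)|^2\le C\varepsilon_n\Vert x^*\Vert^2\to0.
\]
Adding these estimates over finitely many functionals, we see that $y$ lies in the weak closure of the ball of radius $C$. This closure is bounded, so $\sup_qC_q<\infty$. Hence $X$ is locally convex, a contradiction.

For the last assertion in (i), let $X$ be a subspace of a $p$-normed space with a basis, and let $(\Pi_N)$ be the partial sum projections. If $x$ is in the weak closure of the unit ball of $X$, then $\Vert\Pi_Nx\Vert\le\Vert\Pi_N\Vert$, because $\Pi_N$ has finite rank. So $\Vert x\Vert\le\sup_N\Vert\Pi_N\Vert<\infty$.

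(ii) Put $d_{n,i}=\dg(P_{n,i})$. We apply Lemma~\ref{diagonal}(iii) to the operators $P_{n,i}$ and $\sum_i\pm P_{n,i}$. Together with Lemma~\ref{diagonal}(i), this gives, almost everywhere,
\[
\sum_id_{n,i}=1,\qquad|d_{n,i}|\le\kappa M_1\varepsilon_n,\qquad\sum_i|d_{n,i}|\le\kappa M_1C.
\]
Fix $c>0$ with $c\Vert x\Vert\le\Vert x\Vert_r$ for all $x\in L_r$. Let $q=2^k$ and $\Dy_k=\{A_1,\dots,A_q\}$. The dyadic step functions $y_j=cq^{1/r}\chi_{A_j}$ lie in the unit ball of $X$, and their average is $y=cq^{1/r-1}\chi_I$. Take $\mu_j=1/q$ and
\[
z_n=\sum_{i=0}^nd_{n,i}\,y_{j(i)}.
\]
By Lemma~\ref{diagonal}(ii), we always have $\Vert z_n\Vert\le M_1C$. Applying Lemma~\ref{bumps}(ii) at each point of $I$ and integrating, we get
\[
\mathbb E\int_I|z_n-y|^2\le(cq^{1/r}\kappa M_1)^2C\varepsilon_n\to0\qquad(n\to\infty).
\]
Hence $y$ is a limit in measure of functions of quasi-norm at most $M_1C$. So $cq^{1/r-1}\Vert\chi_I\Vert\le M_1C$, which fails for large $q$ because $r<1$.
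\end{proof}

\begin{proof}[Proof of Theorem~\ref{answers}]
Let $0<p\le1$ and let $k_p>0$ be the lower constant in Khintchine's inequality, which is non-decreasing in $p$. For $x_1,\dots,x_n$ in any space $L_p(\mu)$,
\begin{equation}\label{cotype}
\Ave_{\pm}\Big\Vert\sum_{i=1}^n\pm x_i\Big\Vert_p\ge k_p\Big\Vert\Big(\sum_{i=1}^n|x_i|^2\Big)^{1/2}\Big\Vert_p\ge\frac{k_p}{\sqrt n}\sum_{i=1}^n\Vert x_i\Vert_p.
\end{equation}
The last step uses the Cauchy--Schwarz and the reverse Minkowski inequalities. By \eqref{cotype}, neither $\ell_p$ nor $L_p$ contains a copy of $c_0$. For $p<1$ neither admits an atomless mean, by parts (i) and (ii) of Theorem~\ref{nomean} respectively. The compact spaces in the statement have pairwise distinct dimensions, so the result follows from Theorem~\ref{dichotomy}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Fix $m\in\N$ and put
\[
q=2^m,\qquad N=q^m,\qquad p_m=\frac m{m+1}.
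\]
Since $1/p_m-1=1/m$, vectors in $\R^N$ satisfy
\begin{equation}\label{slow}
\Vert\xi\Vert_1\le\Vert\xi\Vert_{p_m}\le q\Vert\xi\Vert_1,\qquad\Big\Vert\sum_{k=1}^q\xi_k\Big\Vert_{p_m}\le2\sum_{k=1}^q\Vert\xi_k\Vert_{p_m}.
\end{equation}
Thus $\ell_{p_m}^N$ has $C_q\le2$, although the average of its $N$ unit vectors has quasi-norm $q$. For an integrable $\R^N$-valued function $z$ on a cube, write
\[
|z|=\int\Vert z\Vert_1,\qquad[z]=\int\Vert z\Vert_{p_m}.
\]

For functions of $\omega=(\omega_1,\dots,\omega_q)\in I^q$, let $E_k$ be integration in $\omega_k$, and let $D_kz=z-E_kz$. Let $Z_m$ be the space $L_1(I^q,\R^N)$ with the equivalent quasi-norm
\[
\Vert z\Vert_{(m)}=[z]+\sum_{k=1}^q|D_kz|.
\]
The constant in its quasi-triangle inequality is at most $2$. Hence
\[
X=\Big\{(z_m)\in\prod_mZ_m:\ \Vert(z_m)\Vert=\sum_m\Vert z_m\Vert_{(m)}<\infty\Big\}
\]
is a quasi-Banach space. It is separable and has a separating dual, since each $Z_m$ is isomorphic to $L_1$. The constant functions form an isometric copy of $\ell_{p_m}^N$ in $Z_m$, so $X$ is not locally convex. Applying \eqref{cotype} in $\ell_{p_m}^N$ and $\ell_1^N$, then integrating and summing, we obtain
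\[
\Ave_\pm\Big\Vert\sum_{i=1}^n\pm x_i\Big\Vert\ge\frac{k_{1/2}}{\sqrt n}\sum_{i=1}^n\Vert x_i\Vert,\qquad x_i\in X.
\]
So $X$ contains no copy of $c_0$.

We construct a mean on each block. View $f\in\Cont(I,Z_m)$ as an integrable function of $(u,\omega)\in I\times I^q$, and let $E_0$ be integration in $u$. The function $E_kf$ does not depend on $\omega_k$. Renaming its variable $u$ as $\omega_k$ therefore gives a well-defined element $V_kf$ of $Z_m$, with the same distribution as $E_kf$. Put
\[
R_kf=V_kf+E_0D_kf,\qquad R^{(m)}f=\frac1q\sum_{k=1}^qR_kf.
\]
If $f(u)=z$ for all $u$, then $R_kf=E_kz+D_kz=z$. So $R^{(m)}f=z$.

By \eqref{slow},
\[
[V_kf]=[f-D_kf]\le2[f]+2q|D_kf|,\qquad[E_0D_kf]\le q|D_kf|.
\]
Hence $[R_kf]\le4[f]+6q|D_kf|$. Another use of \eqref{slow} gives
\begin{equation}\label{firstpart}
[R^{(m)}f]\le\frac2q\sum_{k=1}^q[R_kf]\le8[f]+12\sum_{k=1}^q|D_kf|.
\end{equation}
Next, $|R_kf|\le3|f|$, so $|D_kR_kf|\le6|f|$. For $j\ne k$ we have $D_jR_k=R_kD_j$, so $|D_jR_kf|\le3|D_jf|$. Since $|\cdot|$ is a norm, averaging over $k$ yields
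\begin{equation}\label{secondpart}
\sum_{j=1}^q|D_jR^{(m)}f|\le6|f|+3\sum_{j=1}^q|D_jf|.
\end{equation}
Adding \eqref{firstpart} and \eqref{secondpart}, and using $|f|\le[f]$, we get
\[
\Vert R^{(m)}f\Vert_{(m)}\le15\int_0^1\Vert f(u)\Vert_{(m)}\,du.
\]

Finally, for $f=(f_m)\in\Cont(I,X)$ let $Rf=(R^{(m)}f_m)_{m=1}^\infty$. Then $R$ sends constant functions to their values, and
\[
\Vert Rf\Vert\le15\int_0^1\Vert f(u)\Vert\,du.
\]
So $R$ is an atomless mean, and \eqref{Mil} follows from Theorem~\ref{dichotomy}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
(i) By Theorem~\ref{dichotomy}(ii), isomorphism forces equality of dimensions. Conversely, suppose that $\dim K=n$ and $K=F_1\cup\dots\cup F_m$, where each $F_j$ is closed and embeds in $I^n$. Some $F_j$ has dimension $n$. Its image in $\R^n$ then has non-empty interior, so $K$ contains a copy of $I^n$.

The space $K$ embeds in $\R^{2n+1}$, so Lemma~\ref{classical}(i) applies to all its closed subsets. With $K_j=F_1\cup\dots\cup F_j$, it gives
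\[
\Cont(K_j,X)\simeq\Cont(K_{j-1},X)\oplus\{f\in\Cont(F_j,X):f=0\text{ on }F_j\cap K_{j-1}\}.
\]
It also shows that the last summand is complemented in $\Cont(F_j,X)$, and that $\Cont(F_j,X)$ embeds complementably in $\Cont(I^n,X)$. By induction, $\Cont(K,X)$ embeds complementably in $\Cont(I^n,X)^m$. Now Lemma~\ref{classical}(ii) gives $\Cont(K,X)\simeq\Cont(I^n,X)$. The assertion on polyhedra and manifolds follows, since they are finite unions of closed cells.

(ii) If $K$ is an $n$-manifold, apply (i). Conversely, suppose that $\Cont(K,X)\simeq\Cont(I^n,X)$. By Theorem~\ref{dichotomy}(ii) and Baire's theorem, some non-empty open subset of $K$ embeds in $\R^n$. By homogeneity, every point of $K$ has an open neighborhood with this property.

Exchanging the roles of $K$ and $I^n$, we find a subset $B$ of $K$ homeomorphic to an open $n$-dimensional ball. After shrinking, $B$ lies in an open set $G\subset K$ that embeds in $\R^n$. By invariance of domain, $B$ is open in $G$, and hence in $K$. By homogeneity, $K$ is an $n$-manifold.
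\end{proof}

\begin{rem}
The conclusion of Theorem~\ref{dichotomy}(ii) detects more than dimension. Let $0<p<1$ and let $X$ be $\ell_p$ or $L_p$. The dyadic solenoid $\Sigma$ is homogeneous and one-dimensional but is not a manifold. So $\Cont(\Sigma,X)$ is not isomorphic to $\Cont(I,X)$, by Theorem~\ref{classification}(ii).
\end{rem}

\begin{rem}
For the same spaces $X$, the single isomorphism class in Milutin's theorem splits into continuum many. Cook \cite{Cook} constructed an indecomposable metric continuum in which no two disjoint non-degenerate subcontinua are homeomorphic. Choose a non-degenerate subcontinuum in each of its continuum many pairwise disjoint composants, and let $K$ and $L$ be two of them. In any countable closed cover of $K$, some member has positive dimension. That member contains a non-degenerate continuum, so it does not embed in $L$. Hence $\Cont(K,X)$ is not isomorphic to any complemented subspace of $\Cont(L,X)$.
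\end{rem}

\end{document}
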